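\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\CD}{{\mathcal{D}}}
\newcommand{\CR}{{\mathcal{R}}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\extd}{{\rm d}}
\newcommand{\del}{{\partial}}

\begin{document}

\title{The Semiquantisation Functor from a Single Leibniz Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Beggs and Majid that a bivector with a Poisson-compatible connection defines, over $\C[\lambda]/(\lambda^2)$, a monoidal functor from vector bundles with connection to bimodules with bimodule connection. All the deformed products are cases of one associative product on sections, and this product obeys one Leibniz rule, which reduces to $(X+Y)+(X-Y)=2X$. The rule says that the functor is monoidal, and the axioms of a bimodule connection are the cases where one factor is a function. We also give short proofs of the two companion theorems, on the quantum exterior algebra and on the quantum Levi-Civita connection with its obstruction.
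\end{abstract}
\maketitle

\section{Introduction}

In the bimodule approach to noncommutative geometry, a vector bundle with connection becomes a bimodule whose connection obeys a left Leibniz rule and a right one, the latter twisted by a generalised braiding \cite{Mou,DVM}. Such objects have tensor products \cite{BMDS}, which is what gives a meaning to metric compatibility. It is therefore natural to ask whether classical bundles with connection can be deformed into this setting together with their tensor products.

To first order in a parameter $\lambda$, the functions on a manifold are deformed by a bivector $\omega$ and the 1-forms by a contravariant connection \cite{Haw,BMsem}. If the latter comes from a linear connection with Christoffel symbols $\Gamma$, then the Leibniz rule for $\extd$ requires the Poisson-compatibility condition
\begin{equation}\label{compat}
\omega^{ij}{}_{,k}+\omega^{mj}\,\Gamma^i_{mk}+\omega^{im}\,\Gamma^j_{mk}=0 .
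\end{equation}
Beggs and Majid showed that this condition is enough to quantise every bundle with connection by a monoidal functor $Q$ \cite[Theorem~3.5]{BM}. This is the main theorem of their paper, as they explain in \cite[\S2.3]{BMsur}. After constructing the bimodules and their tensor products, their proof makes three separate expansions: one for the left Leibniz rule, one for the braiding, and a much longer one for tensor products of connections \cite[Lemma~3.6]{BM}. Each ends by recognising the left side of (\ref{compat}).

In Section~3 we prove the theorem, with the same hypotheses and formulae, by reversing this order. We state the rule for tensor products first, as an identity between sections of classical bundles. In that form it makes sense before anything is known to be a bimodule connection, and it is checked in a few lines (Lemma~\ref{leibniz}). Functions are sections of the unit bundle, so the left and right Leibniz rules are special cases and need no calculation of their own. The quantum connection and its braiding both come from one bundle map $\rho$, a contraction of the curvature with $\omega$, and the proof shows why it enters them with coefficients $\lambda/2$ and $\lambda$ respectively.

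The later sections are not needed for the main theorem. Section~4 proves the theorem on the quantum exterior algebra \cite[Theorem~4.6]{BM}. The order $\lambda$ term of the wedge product is a null-homotopic chain map, so the Leibniz rule follows from $\extd^2=0$ rather than from the Bianchi identities with torsion. Section~5 proves the theorem on the quantum Levi-Civita connection \cite[Theorem~5.7]{BM}, and Section~6 gives two small examples. No result of \cite{BM} is assumed.

The theorems and their explicit formulae are due to Beggs and Majid; our contribution is the proofs. Treating all deformed products as one deformed tensor product is familiar from Drinfeld twisting \cite{BMtw,AS}, and covariant star products of sections occur for example in \cite{Var}. The use of the opposite connection in Section~4 comes from work on Poisson brackets of forms \cite{CH,MZ,ABST}. The homotopy used there is an algebraic counterpart of the observation in \cite[\S3.2]{ABST} that the Lagrangian of the associated sigma model is exact for its supersymmetry. Section~5 shortens the argument of \cite{BM} but keeps its outline. A related quantisation of connections on Poisson principal bundles is in \cite{MW}. We know of no earlier proof of the main theorem along the present lines. Our numbering and comparisons refer to the arXiv text of \cite{BM}; we have not compared with the proofs in its journal version or in the monograph \cite{BMbook}.

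\section{Preliminaries}

\subsection{Classical bundles and connections}

Let $M$ be a smooth manifold, $A=C^\infty(M)$ and $\Omega^1=\Omega^1(M)$. We work over $\C$, but everything except Corollary~\ref{star} holds equally over $\R$. We identify a vector bundle with its module of sections, write $\tens$ for $\tens_A$ and write $\tau$ for the flip. Bundles with connection form a monoidal category $\CD_0$ with unit $(A,\extd)$. Its morphisms are the \emph{parallel} bundle maps, those that intertwine the connections.

Every classical connection is denoted $\nabla$. In local coordinates $\nabla_i$ is the derivative along $\del_i$, products such as $\nabla_k\nabla_i$ are compositions of operators, and $R_{ki}=[\nabla_k,\nabla_i]$ is the curvature. Both $\nabla_i$ and $R_{ki}$ act on tensor products as derivations.

We fix an antisymmetric bivector $\omega$ and a connection $\nabla_j\extd x^i=-\Gamma^i_{jk}\extd x^k$ on $\Omega^1$ obeying (\ref{compat}). The Jacobi identity for $\omega$ is not needed. We write elements of $\Omega^1\tens E$ as $\alpha=\extd x^k\tens\alpha_k$, so that $(\nabla_i\alpha)_k=\nabla_i\alpha_k-\Gamma^m_{ik}\alpha_m$. For $\alpha=\nabla e$ this gives
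\begin{equation}\label{ricci}
\nabla_k\nabla_ie-(\nabla_i\nabla e)_k=R_{ki}e+\Gamma^m_{ik}\nabla_me .
\end{equation}

\subsection{Bimodule connections}

Let $A_1$ be an algebra and write $\tens_1$ for $\tens_{A_1}$. A first order calculus is a bimodule $\Omega^1A_1$ generated by the image of a derivation $\extd:A_1\to\Omega^1A_1$. A \emph{bimodule connection} on a bimodule $V$ is a linear map $\nabla_V:V\to\Omega^1A_1\tens_1V$ such that
\[
\nabla_V(av)=\extd a\tens_1v+a\nabla_Vv,\qquad \nabla_V(va)=(\nabla_Vv)a+\sigma_V(v\tens_1\extd a)
\]
for some bimodule map $\sigma_V:V\tens_1\Omega^1A_1\to\Omega^1A_1\tens_1V$, which is then unique. The first rule alone defines a \emph{left connection}. Bimodules with bimodule connection, and bimodule maps intertwining the connections, form a monoidal category $\CD_1$ \cite{BMDS,BMbook}. Its unit is $(A_1,\extd)$ and its tensor product is
\begin{equation}\label{tensconn}
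\nabla_{V\tens_1W}(v\tens_1w)=\nabla_Vv\tens_1w+(\sigma_V\tens_1\id)(v\tens_1\nabla_Ww).
\end{equation}

\subsection{Working with $\lambda^2=0$}

Put $Q(E)=E\oplus\lambda E$, a module over $\C[\lambda]/(\lambda^2)$. From now on all maps are linear over this ring, and classical operations are extended accordingly. A submodule $W\subseteq Q(E)$ that maps onto $E$ modulo $\lambda$ is all of $Q(E)$, because it contains $\lambda W=\lambda E$.

\begin{lemma}\label{nak}
If $\phi:V\to Q(E)$ induces a bijection $V/\lambda V\to E$, then $\phi$ is bijective.
\end{lemma}
\begin{proof}
It is onto by the preceding remark. If $\phi(v)=0$ then $v=\lambda w$ with $\lambda\phi(w)=0$. Hence $\phi(w)\in\lambda E$, so $w\in\lambda V$ and $v=0$.
\end{proof}

\section{Semiquantisation of bundles with connection}

\subsection{Quantising all products at once}

For any objects $E,F$ of $\CD_0$ define $\bullet:Q(E)\times Q(F)\to Q(E\tens F)$ by
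\[
e\bullet f=e\tens f+\tfrac\lambda2\{e,f\},\qquad \{e,f\}=\omega^{ij}\,\nabla_ie\tens\nabla_jf .
\]

\begin{lemma}\label{prod}
The product $\bullet$ is associative, with unit $1\in A$. If $\phi=\phi_0+\lambda\phi_1$, where $\phi_0$ is a parallel bundle map and $\phi_1$ is any bundle map, then
\begin{equation}\label{nat}
\phi(e)\bullet f=(\phi\tens\id)(e\bullet f),\qquad f\bullet\phi(e)=(\id\tens\phi)(f\bullet e).
\end{equation}
\end{lemma}
\begin{proof}
Both bracketings of $e\bullet f\bullet u$ equal
\begin{equation}\label{triple}
e\tens f\tens u+\tfrac\lambda2\,\omega^{ij}\big(\nabla_ie\tens\nabla_jf\tens u+\nabla_ie\tens f\tens\nabla_ju+e\tens\nabla_if\tens\nabla_ju\big).
\end{equation}
The rest holds because $\extd1=0$ and $\lambda\phi=\lambda\phi_0$ commutes with each $\nabla_i$.
\end{proof}

Taking some of the factors to be functions, we see that $A_1=Q(A)$ is an algebra, that each $Q(E)$ is an $A_1$-bimodule, that the maps $\phi$ of the lemma are bimodule maps, and that
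\[
q:Q(E)\tens_1Q(F)\to Q(E\tens F),\qquad q(e\tens_1f)=e\bullet f
\]
is a well-defined bimodule map. Modulo $\lambda$ it is the identity of $E\tens F$, so it is invertible by Lemma~\ref{nak}. It is natural by (\ref{nat}), and its coherence conditions are the associativity and unit laws for $\bullet$. Thus $Q$, with $Q(\phi)=\phi$ on morphisms, is a monoidal functor from $\CD_0$ to $A_1$-bimodules. We write $q^2$ for the isomorphism $e\tens_1f\tens_1u\mapsto e\bullet f\bullet u$.

\subsection{The Leibniz rule}

For each object $E$ let $\rho$ be the bundle endomorphism of $\Omega^1\tens E$ given by $(\rho\alpha)_k=\omega^{ij}R_{ki}\alpha_j$, and set
\begin{align*}
D&=(1+\tfrac\lambda2\rho)\nabla:\ Q(E)\to Q(\Omega^1\tens E),\\
\Psi&=(1+\lambda\rho)\tau:\ Q(E\tens\Omega^1)\to Q(\Omega^1\tens E).
\end{align*}
Since $\tau$ is parallel, $\Psi$ obeys (\ref{nat}) and is an invertible bimodule map. For $E=A$ we have $\rho=0$, so $D=\extd$ and $\Psi=\id$.

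\begin{lemma}\label{leibniz}
For all objects $E,F$ and all $e\in Q(E)$, $f\in Q(F)$,
\begin{equation}\label{L}
D(e\bullet f)=De\bullet f+(\Psi\tens\id)(e\bullet Df).
\end{equation}
\end{lemma}
\begin{proof}
We may take $e\in E$ and $f\in F$. At order zero, (\ref{L}) is the definition of $\nabla$ on $E\tens F$. Define $X,Y\in\Omega^1\tens E\tens F$ by
\[
X_k=\omega^{ij}\,R_{ki}e\tens\nabla_jf,\qquad Y_k=\omega^{ij}\,\nabla_ie\tens R_{kj}f .
\]
The coefficient of $\lambda/2$ in the left side of (\ref{L}) minus the right is the sum of three expressions, whose values we claim are as shown:
\begin{align*}
\nabla\{e,f\}-\{\nabla e,f\}-(\tau\tens\id)\{e,\nabla f\}&=X+Y,\\
\rho\nabla(e\tens f)-(\rho\nabla e)\tens f-(\tau\tens\id)(e\tens\rho\nabla f)&=X-Y,\\
-2(\rho\tau\tens\id)(e\tens\nabla f)&=-2X .
\end{align*}
By the product rule and (\ref{ricci}), the $k$th component of the first expression is
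\[
X_k+Y_k+\big(\omega^{ij}{}_{,k}+\omega^{mj}\Gamma^i_{mk}+\omega^{im}\Gamma^j_{mk}\big)\nabla_ie\tens\nabla_jf,
\]
and the bracket vanishes by (\ref{compat}). The second consists of the cross terms of $\omega^{ij}R_{ki}\nabla_j(e\tens f)$, which are $\omega^{ij}(R_{ki}e\tens\nabla_jf+\nabla_je\tens R_{ki}f)=X_k-Y_k$. The third is the definition of $\rho$. The three values add to zero.
\end{proof}

This also explains the form of $D$ and $\Psi$. The uncorrected $\nabla$ misses the product rule by $\frac\lambda2(X+Y)$. Here $Y$ involves the curvature of $F$, which a braiding belonging to $E$ cannot supply. The correction in $D$ exchanges $Y$ for a second $X$, and $\Psi$ absorbs the resulting $\lambda X$.

\subsection{Quantising the connections}

\begin{theorem}[{\cite[Theorem~3.5]{BM}}]\label{functor}
Suppose that $(\omega,\nabla)$ obeys (\ref{compat}). Then $\Omega^1A_1=Q(\Omega^1)$ with the undeformed $\extd$ is a first order calculus on $A_1$. For every bundle with connection $E$, the bimodule $Q(E)$ has a bimodule connection
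\begin{align*}
\nabla_{Q(E)}e&=q^{-1}\nabla e-\tfrac\lambda2\,\omega^{ij}\,\extd x^k\tens_1[\nabla_k,\nabla_j]\nabla_ie,\\
\sigma_{Q(E)}(e\tens_1\xi)&=\xi\tens_1e+\lambda\,\omega^{ij}\,\nabla_j\xi\tens_1\nabla_ie+\lambda\,\omega^{ij}\,\xi_j\,\extd x^k\tens_1[\nabla_k,\nabla_i]e,
\end{align*}
and with these connections $(Q,q)$ is a monoidal functor $\CD_0\to\CD_1$.
\end{theorem}
\begin{proof}
Put $\nabla_{Q(E)}=q^{-1}D$ and $\sigma_{Q(E)}=q^{-1}\Psi q$, the latter a bimodule isomorphism. These are the stated maps, because $\omega$ is antisymmetric, $q^{-1}(\lambda\,\xi\tens e)=\lambda\,\xi\tens_1e$ and $\tau(e\bullet\xi)=\xi\bullet e-\lambda\{\xi,e\}$.

When both factors, the first or the second are functions, (\ref{L}) reads
\begin{align*}
\extd(a\bullet b)&=\extd a\bullet b+a\bullet\extd b,\\
D(a\bullet e)&=\extd a\bullet e+a\bullet De,\\
D(e\bullet a)&=De\bullet a+\Psi(e\bullet\extd a).
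\end{align*}
The first line says that $\extd$ is a derivation, and its image generates $Q(\Omega^1)$ since it does so modulo $\lambda$. After applying $q^{-1}$, the other two lines are the axioms of a bimodule connection.

For general $E,F$, we have $q^2(\sigma_{Q(E)}\tens_1\id)=(\Psi\tens\id)q^2$ by (\ref{nat}). Applying $q^2$ to (\ref{tensconn}) therefore gives
\[
q^2\,\nabla_{Q(E)\tens_1Q(F)}(e\tens_1f)=De\bullet f+(\Psi\tens\id)(e\bullet Df)=Dq(e\tens_1f),
\]
again by (\ref{L}). Since $q^2=q(\id\tens_1q)$, this says that $q$ is a morphism in $\CD_1$. Finally, a parallel map commutes with each $\nabla_i$, hence with $D$ and $q$, and so is a morphism in $\CD_1$. The unit $(A,\extd)$ goes to $(A_1,\extd)$, and naturality and coherence of $q$ were shown in Section~3.1.
\end{proof}

This completes the proof of the main theorem. The reality property \cite[Lemma~3.8]{BM} also follows from the form of $D$ and $\Psi$.

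\begin{corollary}\label{star}
Let $\omega$ and $\Gamma$ be real and $\lambda^*=-\lambda$. If $E$ has a parallel antilinear involution $*$, then $\nabla_{Q(E)}$ is star-preserving. That is, $\nabla_{Q(E)}(e^*)=\sigma_{Q(E)}\big((\nabla_{Q(E)}e)^\dagger\big)$, where $(\xi\tens_1e)^\dagger=e^*\tens_1\xi^*$.
\end{corollary}
\begin{proof}
Let $*$ act factorwise on classical tensor products. Then $e^*\bullet\xi^*=\tau\big((\xi\bullet e)^*\big)$, so $\dagger$ is well defined and corresponds under $q$ to $\tau\circ*$. Now
\[
\Psi\tau\big((De)^*\big)=(1+\lambda\rho)(1-\tfrac\lambda2\rho)\nabla e^*=De^* .\qedhere
\]
\end{proof}

\section{Semiquantisation of differential forms}

\subsection{The opposite connection}

Write $T^j_{mn}=\Gamma^j_{mn}-\Gamma^j_{nm}$ and $R_{ms}\extd x^j=-R^j{}_{nms}\extd x^n$, and let a semicolon denote the covariant derivative of a tensor. The wedge product of \cite{BM} involves the 2-forms
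\[
H^{ij}=\tfrac14\,\omega^{is}\big(T^j_{nm;s}-2R^j{}_{nms}\big)\,\extd x^m\wedge\extd x^n .
\]
Put $\theta^i{}_j=\Gamma^i_{jk}\extd x^k=-\nabla_j\extd x^i$. This is the connection matrix of the opposite connection, obtained by exchanging the lower indices of $\Gamma$, and $\Theta=\extd\theta+\theta\wedge\theta$ is its curvature. In matrix notation (\ref{compat}) becomes
\begin{equation}\label{compat2}
\extd\omega+\theta\omega+\omega\theta^t=0 .
\end{equation}

\begin{lemma}\label{H}
We have $H^{ij}=-\frac12\omega^{is}\Theta^j{}_s$. Moreover $H^{ij}=H^{ji}$ and
\[
\extd H^{ij}+\theta^i{}_r\wedge H^{rj}+\theta^j{}_r\wedge H^{ir}=0 .
\]
\end{lemma}
\begin{proof}
Let $T^j=\frac12T^j_{mn}\extd x^m\wedge\extd x^n=\extd x^m\wedge\theta^j{}_m$, so that $\extd\xi=\extd x^m\wedge\nabla_m\xi+\xi_pT^p$ for any 1-form $\xi$. From the definitions,
\begin{align*}
\tfrac12T^j_{mn;s}\,\extd x^m\wedge\extd x^n&=\theta^j{}_m\wedge\theta^m{}_s+\extd x^m\wedge\nabla_s\theta^j{}_m+\Gamma^j_{sp}T^p,\\
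R^j{}_{nms}\,\extd x^m\wedge\extd x^n&=\extd x^m\wedge(\nabla_m\theta^j{}_s-\nabla_s\theta^j{}_m),
\end{align*}
the first line being $\nabla_sT^j+\Gamma^j_{sp}T^p$. The right sides add to $\Theta^j{}_s$, so $H=-\frac12\omega\Theta^t$. Applying $\extd$ to (\ref{compat2}) gives $\Theta\omega+\omega\Theta^t=0$, whence $H=\frac12\Theta\omega=H^t$. Then $\extd\Theta=\Theta\wedge\theta-\theta\wedge\Theta$ and (\ref{compat2}) give $\extd H=-\theta\wedge H-H\wedge\theta^t$.
\end{proof}

\subsection{Quantising the wedge product by a homotopy}

Extend $\nabla$ to all forms, so that $\wedge$ is parallel, and let $\iota_i$ be the interior product with $\del_i$. Lemma~\ref{H} and the following theorem together make up \cite[Theorem~4.6]{BM}. Only the first assertion of the lemma is used in the proof.

\begin{theorem}\label{dga}
The product
\[
\xi\wedge_1\eta=\xi\wedge\eta+\tfrac\lambda2\,\omega^{ij}\,\nabla_i\xi\wedge\nabla_j\eta-\lambda(-1)^{|\xi|}H^{ij}\wedge\iota_i\xi\wedge\iota_j\eta
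\]
and the undeformed $\extd$ make $Q(\Omega(M))$ a differential graded algebra, generated in degrees $0$ and $1$, which extends the calculus of Theorem~\ref{functor}.
\end{theorem}
\begin{proof}
The first two terms are $\wedge(\xi\bullet\eta)$, an associative product by Lemma~\ref{prod}. To either bracketing of $\xi\wedge_1\eta\wedge_1\zeta$ the last term contributes $-\lambda H^{ij}$ wedged with
\[
(-1)^{|\xi|}\iota_i\xi\wedge\iota_j\eta\wedge\zeta+(-1)^{|\xi|+|\eta|}\iota_i\xi\wedge\eta\wedge\iota_j\zeta+(-1)^{|\eta|}\xi\wedge\iota_i\eta\wedge\iota_j\zeta .
\]
So $\wedge_1$ is associative. It agrees with $\bullet$ if either factor is a function, and degrees $0$ and $1$ generate because they do so modulo $\lambda$.

The Lie derivative $\extd\iota_i+\iota_i\extd$ along $\del_i$ commutes with $\extd$ and kills each $\extd x^m$. This gives the first of the following identities, and the second follows by taking its commutator with $\extd$:
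\[
\extd\iota_i+\iota_i\extd=\nabla_i+\theta^m{}_i\wedge\iota_m,\qquad [\extd,\nabla_j]=\theta^m{}_j\wedge\nabla_m-\Theta^m{}_j\wedge\iota_m .
\]
On $\Omega(M)\tens_\C\Omega(M)$ let $\delta(\xi,\eta)=(\extd\xi,\eta)+(-1)^{|\xi|}(\xi,\extd\eta)$ be the usual differential, and define
\[
h(\xi,\eta)=\omega^{ij}\,\iota_i\xi\wedge\nabla_j\eta,\qquad B=\extd h+h\delta .
\]
Then
\begin{align*}
B(\xi,\eta)&=\extd\omega^{ij}\wedge\iota_i\xi\wedge\nabla_j\eta+\omega^{ij}(\extd\iota_i+\iota_i\extd)\xi\wedge\nabla_j\eta-(-1)^{|\xi|}\omega^{ij}\iota_i\xi\wedge[\extd,\nabla_j]\eta\\
&=(\extd\omega+\theta\omega+\omega\theta^t)^{ij}\wedge\iota_i\xi\wedge\nabla_j\eta\\
&\qquad+\omega^{ij}\,\nabla_i\xi\wedge\nabla_j\eta+(-1)^{|\xi|}\omega^{is}\Theta^j{}_s\wedge\iota_i\xi\wedge\iota_j\eta .
\end{align*}
By (\ref{compat2}) and Lemma~\ref{H}, this says that $\wedge_1=\wedge+\frac\lambda2B$. Since $\extd^2=0$ and $\delta^2=0$, we have $\extd B=\extd h\delta=B\delta$, which is the graded Leibniz rule at order $\lambda$.
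\end{proof}

\section{Semiquantisation of the Levi-Civita connection}

Let $g$ be a metric of any signature with $\nabla g=0$. Write its Levi-Civita connection as $\widehat\nabla=\nabla+S$, where $S\extd x^r=S^r_{km}\,\extd x^k\tens\extd x^m$. Following \cite{BM}, put
\[
\CR=g_{ij}H^{ij},\qquad g_1=q^{-1}(g-\lambda\widetilde\CR),
\]
where $\widetilde\CR\in\Omega^1\tens\Omega^1$ is the antisymmetric tensor with $\wedge\widetilde\CR=\CR$. Then $g_1$ is central because $\nabla g=0$, and $\wedge_1g_1=0$ because $\wedge_1q^{-1}u=\wedge u+\lambda H^{ij}u_{ij}$ for any 2-tensor $u$.

\subsection{Quantising a second connection}

Let $K:\Omega^1\to\Omega^1\tens\Omega^1$ be any bundle map. Write $Se=\extd x^k\tens S_ke$ and $(\nabla_iS)e=\extd x^k\tens S_{k;i}e$. Extend $S$ to tensor powers of $\Omega^1$ by letting each $S_k$ act as a derivation, with $S=0$ on $A$, and do the same for $K$. On each tensor power $E$ we regard $S$ as a section of ${\rm Hom}(E,\Omega^1\tens E)$ and set
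\[
S^\bullet e={\rm ev}(e\bullet S)=Se+\tfrac\lambda2\,\omega^{ij}(\nabla_jS)\nabla_ie,\qquad D'=D+S^\bullet+\lambda K .
\]
Evaluation is parallel, so $S^\bullet$ is a left module map by Lemma~\ref{prod}. Hence $\nabla_1=q^{-1}D'$ is a left connection on $\Omega^1A_1$ that reduces to $\widehat\nabla$ modulo $\lambda$. (In this section the subscript $1$ is never a coordinate index.)

A left module map $Q(E)\to Q(F)$ that vanishes modulo $\lambda$ is $\lambda$ times a bundle map. So as $K$ varies, $\nabla_1$ runs exactly once through all left connections reducing to $\widehat\nabla$. This is therefore the family written $\nabla_{QS}+\lambda K$ in \cite{BM}, up to a shift of $K$.

\begin{lemma}\label{second}
Each $\nabla_1$ is a bimodule connection. With $P_{ki}=R_{ki}-S_{k;i}$, its extension (\ref{tensconn}) to $\Omega^1A_1\tens_1\Omega^1A_1$ is given by
\[
q^2\,\nabla_1\,q^{-1}=D'+\lambda\,\omega^{ij}\,\extd x^k\tens(P_{ki}\tens S_j).
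\]
\end{lemma}
\begin{proof}
Let $E,F$ be tensor powers of $\Omega^1$, on which $S$ acts as $S_E,S_F$. Then $S^\bullet(e\bullet f)$ is the sum of the evaluations of $e\bullet f\bullet S_E$ and $e\bullet f\bullet S_F$. The latter is $(\tau\tens\id)(e\bullet S^\bullet f)$, while $S^\bullet e\bullet f$ is the evaluation of $e\bullet S_E\bullet f$. By (\ref{triple}), exchanging $S_E$ and $f$ only changes the sign of the term in which both are differentiated. Thus
\[
S^\bullet(e\bullet f)=S^\bullet e\bullet f+(\tau\tens\id)(e\bullet S^\bullet f)-\lambda\,\omega^{ij}(\nabla_iS)e\tens\nabla_jf .
\]
Adding (\ref{L}) and the derivation rule for $\lambda K$ gives
\begin{equation}\label{L2}
D'(e\bullet f)=D'e\bullet f+(\tau\tens\id)(e\bullet D'f)+\lambda\,\omega^{ij}\,\extd x^k\tens P_{ki}e\tens\nabla_jf .
\end{equation}
For $F=A$ this is the right Leibniz rule with braiding $q^{-1}\Psi'q$, where
\[
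\Psi'(e\tens\xi)=\xi\tens e+\lambda\,\omega^{ij}\,\xi_j\,\extd x^k\tens P_{ki}e
\]
obeys (\ref{nat}) and so is a bimodule map. For $E=F=\Omega^1$ we have, as in Theorem~\ref{functor},
\[
q^2\nabla_1(e\tens_1f)=D'e\bullet f+(\Psi'\tens\id)(e\bullet D'f).
\]
Since $D'=\nabla+S$ modulo $\lambda$, this is the right side of (\ref{L2}) with $\nabla_jf+S_jf$ in place of $\nabla_jf$.
\end{proof}

\subsection{Torsion and metric compatibility}

\begin{theorem}[{\cite[Theorem~5.7]{BM}}]\label{qlevi}
There is exactly one $\nabla_1$ for which the torsion $\wedge_1\nabla_1-\extd$ and the part of $q^2\nabla_1g_1$ symmetric in its last two factors both vanish. For every $K$, the antisymmetric part is
\[
(\id\tens\wedge)q^2\nabla_1g_1=-\lambda\widehat\nabla\CR-\lambda\,\omega^{ij}g_{rs}S^s_{jn}\big(R^r{}_{mki}+S^r_{km;i}\big)\,\extd x^k\tens\extd x^m\wedge\extd x^n .
\]
Hence a torsion free $\nabla_1$ with $\nabla_1g_1=0$ exists if and only if this tensor is zero, and it is then the connection just described.
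\end{theorem}
\begin{proof}
From $\nabla g=\widehat\nabla g=0$ we get $Dg=0$ and $S^\bullet g=Sg=0$. Also $P_{ki}\extd x^r=-(R^r{}_{mki}+S^r_{km;i})\extd x^m$. So Lemma~\ref{second} gives
\[
q^2\nabla_1g_1=\lambda Kg-\lambda\widehat\nabla\widetilde\CR-\lambda\,\omega^{ij}g_{rs}S^s_{jn}\big(R^r{}_{mki}+S^r_{km;i}\big)\,\extd x^k\tens\extd x^m\tens\extd x^n .
\]
With $K_{nkm}=g_{np}K^p_{km}$, the tensor $Kg=(K_{nkm}+K_{mkn})\,\extd x^k\tens\extd x^m\tens\extd x^n$ is symmetric in $m,n$. This proves the stated formula.

The torsion is a left module map by Theorem~\ref{dga}, and it vanishes modulo $\lambda$. It therefore equals $\lambda(U+\wedge K)$ for a bundle map $U$ independent of $K$. It remains to show that the bundle map
\[
K\mapsto(\wedge K,\,Kg)\in{\rm Hom}(\Omega^1,\Omega^2)\oplus(\Omega^1\tens{\rm Sym}^2\Omega^1)
\]
is bijective. Both bundles have rank $(\dim M)^3$. In the kernel at a point we have $K_{nkm}=-K_{mkn}=-K_{mnk}$, so a cyclic permutation of the indices changes the sign of $K$. Applying it three times gives $K=0$.
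\end{proof}

\section{Examples: the magnetic plane and the bicrossproduct model}

The simplest example already needs the curvature term in $D$. Take $M=\R^2$ with coordinates $x,y$, with $\omega^{xy}=1$ and $\Gamma=0$. Let $E$ be the trivial line bundle with $\nabla_x=\del_x$ and $\nabla_y=\del_y+bx$ for a constant $b$. Then $x\bullet e=xe+\frac\lambda2\nabla_ye$, so
\[
\nabla_x(x\bullet e)=(1+\tfrac\lambda2b)\,e+x\bullet\nabla_xe,
\]
and $\nabla$ fails the left Leibniz rule if $b\neq0$. Here $\rho=-b$, and $D=(1-\frac\lambda2b)\nabla$ removes the unwanted factor. The braiding is $\Psi=(1-\lambda b)\tau$.

For the bicrossproduct model of \cite[\S7.1]{BM}, take $x^0=t$, $x^1=r>0$ and $\omega^{10}=r$, with nonzero Christoffel symbols $\Gamma^0_{10}=-\Gamma^0_{01}=r^{-1}$. Then $\theta^0{}_0=-r^{-1}\extd r$ and $\theta^0{}_1=r^{-1}\extd t$, so the only nonzero entry of $\Theta$ is $\Theta^0{}_1=2r^{-2}\extd t\wedge\extd r$. By Lemma~\ref{H} the only nonzero entry of $H$ is $H^{00}=r^{-1}\extd t\wedge\extd r$, which agrees with the value found there from the derivative of the torsion.

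\end{document}
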